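# A short proof of the correspondence between Nash inequalities and polynomial hitting times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Löcherbach, Loukianov and Loukianova proved that, for symmetric diffusions, hitting-time moments of order $\alpha>1$ imply a Nash inequality. They also proved that, for any conservative symmetric Hunt process, this inequality implies moments of every order less than $\alpha$. We derive both implications from two elementary estimates on the survival probability. No spectral criterion, mixing estimate or deviation inequality is needed. The proof works for all $\alpha>0$ and needs only a tail bound in place of a moment, which turns the two implications into an equivalence.

## 1. The theorem

Let $X$ be a conservative Hunt process on a locally compact second countable space $E$, symmetric with respect to a probability measure $\mu$. Let $P_t$ be its semigroup and $(\mathcal E,\mathcal F)$ its Dirichlet form. Elements of $\mathcal F$ are always taken in quasi-continuous versions.

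We write $\mathcal E(f)=\mathcal E(f,f)$ and $\operatorname{Osc}f=\operatorname{ess\,sup}f-\operatorname{ess\,inf}f$. The symbols $(\cdot,\cdot)$, $\|\cdot\|$ and $\operatorname{Var}$ refer to $L^2(\mu)$. For an open set $U$, put

$$\tau_U=\inf\{t\ge0:X_t\notin U\},\qquad S_U(t)=\mathbb P_\mu(\tau_U>t).$$

Fix $\alpha>0$. The *Nash inequality* with constant $K>0$ is

$$(\operatorname{Var}f)^{\alpha+1}\le K\,\mathcal E(f)^\alpha(\operatorname{Osc}f)^2\qquad\text{for all bounded }f\in\mathcal F.\tag{N}$$

We say that two open sets $U,V$ satisfy *condition* (D) if the following hold.

* The form $\mathcal E$ is local and has a carré du champ $\Gamma$, normalized by $\mathcal E(f)=\frac12\int\Gamma(f)\,d\mu$.
* Some $u\in\mathcal F$ satisfies $0\le u\le1$, $u=0$ off $U$, $u=1$ off $V$, and $\Gamma(u)\le C_u<\infty$.
* There is a local Poincaré inequality: $\int_{U\cap V}f^2\,d\mu\le C_P\int_E\Gamma(f)\,d\mu$ for all $f\in\mathcal F$ with $\int_{U\cap V}f\,d\mu=0$.

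**Theorem.**

1. *If $S_{E\setminus\{a\}}(t)\le Mt^{-\alpha}$ for some point $a$ and all $t>0$, then* (N) *holds with $K=2^{\alpha+1}M$.*
2. *If $U,V$ satisfy* (D) *and $S_U(t)+S_V(t)\le Mt^{-\alpha}$ for all $t>0$, then* (N) *holds with $K=2^{\alpha+1}(1+6C_uC_P)^\alpha M$.*
3. *If* (N) *holds and $U$ is open with $\delta=\mu(E\setminus U)>0$, then*
$$S_U(t)\le \alpha^\alpha K\,\delta^{-\alpha-1}\,t^{-\alpha}\qquad(t>0).$$
*In particular, $\mathbb E_\mu\tau_U^\beta<\infty$ for $0<\beta<\alpha$.*

By Markov's inequality, finite moments of order $\alpha$ give the tail bounds assumed in parts 1 and 2. With $\alpha=l+1$, the three parts therefore yield Theorems 3.2, 3.8 and 4.1 of [LLL], which make up its main result:

$$\text{moments of order }l+1\ \Longrightarrow\ \text{Nash inequality of order }\tfrac{l+2}{l+1}\ \Longrightarrow\ \text{moments of order }l+1-\varepsilon.$$

Section 4 checks this translation and corrects two slips in those statements. All numbering refers to the arXiv version of [LLL].

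## 2. Previous work and what is new

The link between the Poincaré inequality and exponential moments of hitting times goes back to Carmona and Klein [CK]; see also [CGZ, K]. Mathieu [M] related first moments to weaker inequalities. For hypoelliptic diffusions, Cattiaux, Guillin and Zitt [CGZ] deduced from integer moments a weak Poincaré inequality with an implicit rate.

The result with explicit exponents is due to Löcherbach, Loukianov and Loukianova [LLL]. Theirs is the only earlier proof I know, and it runs as follows.

* *From moments to* (N). They characterize moments by the spectral measure of the killed generator. They deduce killed Nash inequalities, whose functionals involve negative powers of that generator. They then glue these inequalities and estimate the resulting functional.
* *From* (N) *to moments.* Following Cattiaux and Guillin [CG], they obtain strong mixing from Liggett's decay theorem [L] and discretize time. They then prove a deviation inequality for occupation times, using Rio's covariance and Fuk–Nagaev inequalities [R].

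**The new proof.** The lemma below replaces both constructions. Its first half shows that $S_U$ is itself the rate function of a weak Poincaré inequality. Such inequalities are linear in the energy, so they are glued by addition. Its second half turns (N), applied to a single test function, into a differential inequality for $S_U$.

**Gains over [LLL].** Parts 1 and 2 assume a tail bound instead of a moment. Part 1 needs neither dimension one nor continuous paths. All parts allow any $\alpha>0$. The rate $t^{-\alpha}$ in part 3 already appears in the proof in [LLL], without an explicit constant.

**Credit for the ingredients.** Passing between Nash-type inequalities and semigroup decay by the two devices in the lemma is classical [N, CKS, L, RW]; see [W] for sub-Markov semigroups. Killing at a point or outside two overlapping sets, and centring on the overlap, come from [LLL]. The sine–cosine partition is the IMS localization formula [CFKS, §3.1]. The variance bound in part 3 is standard in the exponential case; see, for example, [K].

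## 3. Proof

We use three textbook facts. The proof in [LLL] relies on the same background, with the product rule in place of (F3).

**(F1) Forms and semigroups** [FOT, §1.3]. Let $T_t$ be a symmetric strongly continuous contraction semigroup. As $t\downarrow0$, the quantity $t^{-1}(f,f-T_tf)$ increases to the associated quadratic form of $f$. The limit is finite exactly on the form domain. The function $t\mapsto(f,T_tf)$ is smooth on $(0,\infty)$.

**(F2) Killing** [FOT, §§4.1, 4.4]. For open $U$, the operators $Q_tf(x)=\mathbb E_x[f(X_t);\,t<\tau_U]$ form such a semigroup on $L^2(U,\mu)$. Its form is the restriction of $\mathcal E$ to the elements of $\mathcal F$ that vanish quasi-everywhere off $U$. Regularity of $\mathcal E$ need not be assumed, since the form of a symmetric Hunt process is quasi-regular and the usual transfer applies [CF, §§1.4, 1.5, 3.3].

**(F3) Chain rule** [BH, §I.6], used only in part 2. Under (D), if $f,g\in\mathcal F$ are bounded and $F\in C^1(\mathbb R^2)$, then $F(f,g)\in\mathcal F$ and
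$$\Gamma(F(f,g))=F_1^2\,\Gamma(f)+2F_1F_2\,\Gamma(f,g)+F_2^2\,\Gamma(g),\qquad F_i=(\partial_iF)(f,g).$$

Since $X$ is conservative, constants belong to $\mathcal F$ and $\mathcal E(f-c)=\mathcal E(f)$.

**Lemma.** *Let $U$ be open, $S=S_U$ and $t>0$.*

(a) *If $g\in\mathcal F$ is bounded and vanishes off $U$, then*
$$\|g\|^2\le t\,\mathcal E(g)+S(t)\|g\|_\infty^2.$$

(b) *The function $h=Q_{t/2}1_U$ belongs to $\mathcal F$ and satisfies $\|h\|^2=S(t)$ and $\mathcal E(h)\le-S'(t)$.*

*Proof.* We have $S(t)=(1_U,Q_t1_U)$. By (F1), (F2) and positivity of $Q_t$,
$$\|g\|^2=(g,g-Q_tg)+(g,Q_tg)\le t\,\mathcal E(g)+S(t)\|g\|_\infty^2.$$
This is (a). By symmetry, $(h,Q_sh)=S(t+s)$ for all $s\ge0$. Since $h\ge0$, we have $Q_sh\le P_sh$, so
$$(h,h-P_sh)\le S(t)-S(t+s).$$
Divide by $s$ and let $s\downarrow0$ to obtain (b). ∎

For parts 1 and 2, let $f\in\mathcal F$ be bounded. By truncation, we may assume that all its values lie between its essential bounds. It suffices to prove

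$$\operatorname{Var}f\le Lt\,\mathcal E(f)+Mt^{-\alpha}(\operatorname{Osc}f)^2\qquad(t>0),\tag{W}$$

with $L=1$ in part 1 and $L=1+6C_uC_P$ in part 2. Indeed, if $\mathcal E(f)=0$, letting $t\to\infty$ gives $\operatorname{Var}f=0$. Otherwise, the choice $t=\operatorname{Var}f/(2L\mathcal E(f))$ gives (N) with $K=2^{\alpha+1}L^\alpha M$.

**Proof of part 1.** Apply (a) to $g=f-f(a)$ and $U=E\setminus\{a\}$. Since $\operatorname{Var}f\le\|g\|^2$ and $|g|\le\operatorname{Osc}f$, we obtain (W). ∎

**Proof of part 2.** Let $c$ be the mean of $f$ on $U\cap V$, or $c=\mu(f)$ if that set is null. Put
$$g=f-c,\qquad \theta=\tfrac\pi2(3u^2-2u^3),\qquad g_1=g\sin\theta,\qquad g_2=g\cos\theta.$$
Then $g_1$ vanishes off $U$, $g_2$ vanishes off $V$, and $|g_i|\le\operatorname{Osc}f$. By the chain rule, $g_1,g_2\in\mathcal F$ and
$$\Gamma(g_1)+\Gamma(g_2)=\Gamma(g)+g^2\Gamma(\theta),\qquad \Gamma(\theta)=9\pi^2u^2(1-u)^2\,\Gamma(u)\le6C_u1_{U\cap V}.$$
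Integrating and using the local Poincaré inequality gives $\mathcal E(g_1)+\mathcal E(g_2)\le L\,\mathcal E(f)$. Now add (a) for $g_1$ on $U$ and (a) for $g_2$ on $V$:
$$\operatorname{Var}f\le\|g\|^2=\|g_1\|^2+\|g_2\|^2\le Lt\,\mathcal E(f)+\big(S_U(t)+S_V(t)\big)(\operatorname{Osc}f)^2.$$
This gives (W). ∎

**Proof of part 3.** The function $h$ in (b) satisfies $0\le h\le1_U$. Hence $\operatorname{Osc}h\le1$, and $\mu(h)^2\le\mu(U)\|h\|^2$ by Cauchy–Schwarz. Thus $\operatorname{Var}h\ge\delta S(t)$, and (N) gives
$$(\delta S(t))^{\alpha+1}\le K\,(-S'(t))^\alpha.$$
Wherever $S>0$, this says
$$(S^{-1/\alpha})'\ge\alpha^{-1}\big(\delta^{\alpha+1}/K\big)^{1/\alpha}.$$
If $S(t)=0$, there is nothing to prove. Otherwise $S>0$ on $(0,t]$, and integration over this interval gives the stated bound. Finally, $\mathbb E_\mu\tau_U^\beta=\beta\int_0^\infty t^{\beta-1}S(t)\,dt<\infty$ for $0<\beta<\alpha$. ∎

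This completes the proof of the theorem.

## 4. Recovering the statements of [LLL]

**The form of the inequality.** In [LLL] the Nash inequality is written
$$\operatorname{Var}f\le\mathcal E(f)^{1/p}\,\Phi(f)^{1/q},\qquad p=\frac{\alpha+1}{\alpha},\quad q=\alpha+1.$$
Inequality (N) is this inequality with $\Phi(f)=K(\operatorname{Osc}f)^2$. This functional has the required properties:
$$\Phi(cf)=c^2\Phi(f),\qquad\Phi(P_tf)\le\Phi(f),\qquad\Phi(f)\le4K\|f-\mu(f)\|_\infty^2.$$

For unbounded $f\in\mathcal F$ the right side is infinite. The product $0\cdot\infty$ does not occur: if $\mathcal E(f)=0$, then (N) makes every truncation of $f$ constant.

Conversely, Theorem 4.1 of [LLL] assumes a Nash inequality with $\Phi(f)\le C\|f-\mu(f)\|_\infty^2$. This implies (N), so part 3 applies.

**Dimension one.** Theorem 3.2 of [LLL] follows from part 1 with $E=\mathbb R$ and $\mu$ the normalized speed measure. Here $\tau_{\mathbb R\setminus\{a\}}$ is the hitting time $T_a$.

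**General diffusions.** Theorem 3.8 of [LLL] concerns a local form with carré du champ, a relatively compact open set $G$, and its $r$-neighbourhood $G_r$. Take $U=G_r$ and $V=E\setminus\overline G$. Its hypotheses give (D) and
$$M:=\mathbb E_\mu\tau_U^\alpha+\mathbb E_\mu\tau_V^\alpha<\infty,$$
so part 2 applies. Since (D) allows the energy over all of $E$, it also covers the weaker local Poincaré inequality in the remark following that theorem.

**Two corrections.**

* Theorem 3.2 prints $\Phi(P_tf)=\Phi(f)$, whereas its construction gives $\le$. Equality would force $\Phi(f)=0$ for a bounded eigenfunction with nonzero eigenvalue, contradicting the Nash inequality.
* Theorem 3.8 prints the constant $K=2(1+C_uC_P)M$, omitting an exponent that its proof produces. Example 2 below shows that this value is false, and that our power $C_P^\alpha$ is optimal.

**Semigroup decay.** For bounded $f$, the function $v(t)=\operatorname{Var}(P_{t/2}f)$ satisfies $-v'(t)=\mathcal E(P_{t/2}f)$. So (N) gives $v^{\alpha+1}\le K(\operatorname{Osc}f)^2(-v')^\alpha$. Integrating as in part 3 recovers Liggett's bound
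$$\operatorname{Var}(P_tf)\le K\Big(\frac{\alpha}{2t}\Big)^\alpha(\operatorname{Osc}f)^2.$$

**The spectral criterion.** We did not use Theorem 2.2 of [LLL], but recall its argument for completeness. Let $w\ge0$ have Laplace transform $\Lambda_w$. For bounded $f$ on $U$, let $\nu_f$ be the spectral measure defined by $(f,Q_tf)=\int e^{-\xi t}\,\nu_f(d\xi)$. Tonelli's theorem gives
$$\int\Lambda_w\,d\nu_f=\int_0^\infty w(t)\,(f,Q_tf)\,dt\le\|f\|_\infty^2\;\mathbb E_\mu\int_0^{\tau_U}w(t)\,dt,$$
with equality for $f=1_U$. Hence the last expectation is finite exactly when the first integral is finite for every bounded $f$.

## 5. Equivalence and sharpness

**Corollary.** *For a regular diffusion on $\mathbb R$ in the setting of Section 1 and any point $a$,* (N) *holds for some $K$ if and only if $\mathbb P_\mu(T_a>t)=O(t^{-\alpha})$.*

*If $U,V$ satisfy* (D) *and $\mu(U),\mu(V)<1$, then* (N) *holds for some $K$ if and only if $S_U(t)+S_V(t)=O(t^{-\alpha})$.*

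*Proof.* The second assertion combines parts 2 and 3. For the first, path continuity gives $\mathbb P_\mu(T_a>t)=S_{(-\infty,a)}(t)+S_{(a,\infty)}(t)$. Both half-lines have positive speed measure, so parts 1 and 3 apply. ∎

**Example 1: part 3 fails for $\beta=\alpha$.** On $\mathbb R$, take the standard heavy-tailed model
$$\rho(x)=1+|x|,\qquad d\mu=\alpha\rho^{-2\alpha-1}dx,\qquad\mathcal E(f)=\|f'\|^2.$$
Then $\mu(\rho>R)=\min(1,R^{-2\alpha})$. For bounded $f\in\mathcal F$, put $g=f-f(0)$. Integration by parts on each half-line gives
$$(\alpha+1)\|g/\rho\|^2\le\|g/\rho\|\,\|g'\|,$$
so $\|g/\rho\|^2\le\mathcal E(f)$. Splitting $\int g^2\,d\mu$ according to whether $\rho^2\le t$ yields (W) with $L=M=1$. Hence (N) holds.

Now let $U=\mathbb R\setminus[-1,1]$ and $R\ge2$. Applying (a) to $g=\min\{(\rho/R-1)_+,1\}$ gives
$$S_U(t)\ge(2R)^{-2\alpha}-tR^{-2\alpha-2}.$$
Taking $R^2=2\cdot4^\alpha t$ shows that $S_U(t)\ge c\,t^{-\alpha}$ for large $t$, with $c>0$. Therefore $\mathbb E_\mu\tau_U^\alpha=\infty$.

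**Example 2: the power $C_P^\alpha$ is necessary.** Let $\mu$ be uniform on $[0,3]\times(\mathbb R/2\pi\mathbb Z)$. For $0<\eta\le1$, consider the reflecting diffusion with form
$$\mathcal E(f)=\int(f_x^2+\eta f_y^2)\,d\mu.$$
Take $G=\{x<1\}$, $r=1$ and $u=\min\{(2-x)_+,1\}$. The hypotheses of Theorem 3.8 of [LLL] hold with $C_u=2$ and $C_P=1/(2\eta)$. The exit times depend only on the first coordinate, so $M$ is finite and independent of $\eta$.

For $f=\cos y$ we have $\operatorname{Var}f=1/2$, $\mathcal E(f)=\eta/2$ and $\operatorname{Osc}f=2$. Thus (N) forces
$$K\ge\eta^{-\alpha}/8=(2C_P)^\alpha/8.$$
Letting $\eta\to0$ rules out any smaller power of $C_P$. In particular, it rules out a linear bound when $\alpha>1$.
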